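\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title{The multipartite entanglement wedge cross section\\ as a homological minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the $n$-party entanglement wedge cross section is the minimal surface in a homology class of a geometry glued from copies of the wedge. If $n$ copies are joined along their common Ryu-Takayanagi (RT) surface, we prove that one fixed class computes it for every $n$, in every dimension, for every static metric and in every phase. We then turn to smooth gluings of wedges in pure AdS$_3$. For every $n$ we construct a purification with one boundary per region on which the polygonal cross section is minimal, and we express the cross section in all phases as the least of a fixed finite list of RT areas. The list cannot be shortened to one entry: a class on a smooth gluing either exceeds the cross section by an unbounded factor or computes only bipartite cross sections. Finally, we show that the known bit thread program falls strictly below the cross section for some configurations of four intervals in pure AdS$_3$.
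\end{abstract}

\section{Introduction}

The Ryu-Takayanagi (RT) formula \cite{RT} computes an entanglement entropy by minimizing area in a homology class. The bipartite entanglement wedge cross section \cite{TU,Nguyen} takes the same form once the wedge is glued to its CPT conjugate \cite{DF}. The multipartite cross section $\Sigma$ of \cite{UZ} is defined differently. It minimizes a sum of $n$ areas, coupled through a partition of the RT surface among the $n$ regions.

Harper \cite{Harper} proposed that $\Sigma$ is also the minimal surface in a homology class, on a manifold glued from several copies of the wedge. He built such manifolds for three, four and five intervals in AdS$_3$, in the phase where $\Sigma$ is a single polygon. Minimality was argued by gluing bit threads, which relies on a convex relaxation that is assumed to be exact in \cite{HH}. General $n$, the degenerate phases with $n>3$, and higher dimensions were left open. Related constructions realize the unfolded polygon as a candidate RT surface, for $n=3$ in \cite{CQZ} and for general $n$ in \cite{BC,BCR}. They do not compare it with all homologous competitors.

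In this paper we prove the proposal in full generality on a branched gluing, and determine how much of it survives on smooth ones.
\begin{enumerate}
\item On $n$ copies of the wedge joined along their RT surface, the least area in one fixed class equals $\area(\Sigma)$. There is no condition on $n$, dimension, topology, metric or phase (theorem \ref{thm:book}).
\item In pure AdS$_3$ there is, for every $n$, a smooth purification with one boundary per region on which the unfolded polygon is minimal (theorem \ref{thm:smooth}). In every phase $2\area(\Sigma)$ is the least of a fixed finite list of RT areas (theorem \ref{thm:list}).
\item No single class on a smooth gluing, with any number of copies, computes $\Sigma$ in all phases (theorem \ref{thm:nogo}). In particular the identities proposed in \cite{CQZ,BC,BCR} cannot hold for all connected wedges.
\item The bit thread program of \cite{HH} is not exact even in pure AdS$_3$ (theorem \ref{thm:gap}). It fails in part of the polygon phase, so glued threads cannot prove theorem \ref{thm:smooth}.
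\end{enumerate}

Section \ref{sec:setup} fixes definitions and classifies the phases in AdS$_3$. Section \ref{sec:book} treats the branched gluing, and section \ref{sec:smooth} treats smooth gluings and threads. Section \ref{sec:discuss} discusses what remains open.

Several tools are borrowed. Cyclic chains of copies come from \cite{Harper,BC}. Geometries with many sheets meeting at one interface were introduced, as ``booklets'', in \cite{SPL}. The proof of theorem \ref{thm:book} uses a contraction map in the sense of \cite{cone}. Our description of the phases is analogous to the dual description of planar multicuts, see e.g.\ \cite{CdV}. Gaps between cut problems and their relaxations were noted in \cite{HH,AFLR}. In \cite{HH} the agreement found in many cases is attributed to negative curvature, which theorem \ref{thm:gap} shows is not sufficient.

\section{The multipartite cross section}\label{sec:setup}

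\subsection{Geometric definition}

On a static slice take boundary regions $A_1,\dots,A_n$ with disjoint closures. Let $\cA$ be their union and $\cO=m(\cA)$ its RT surface. The wedge $W$ is the oriented Riemannian manifold bounded by $\cA\cup\cO$. Competing surfaces are compact and piecewise smooth, and minima over them are understood as infima.

We describe surfaces as the walls of piecewise constant functions. For such a function $u$ on $W$, let $J(u)$ be the total area of its interior walls, each weighted by the size of the jump. For vectors we use the norm $|x|=\sum_i|x_i|$, and $e_1,\dots,e_n$ are the unit vectors.

To define $\Sigma$, one partitions $\cO$ into sets $A_i'$, takes the minimal surface $\Sigma(A_i)$ in $W$ homologous to $A_iA_i'$, and minimizes the total area over partitions \cite{UZ}. Equivalently,
\begin{equation}\label{eq:def}
\area(\Sigma)=\min_{u,\beta}\Big[J(u)+\int_\cO|u-\beta|\Big],\qquad
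u:W\to\{0,1\}^n,\quad \beta:\cO\to\{e_1,\dots,e_n\},
\end{equation}
with $u=\beta=e_i$ near $A_i$. Here $\beta$ records the partition and $u_i$ is the indicator of the region between $A_iA_i'$ and $\Sigma(A_i)$. The second term counts any part of a surface that runs along $\cO$.

For $I\subset\{1,\dots,n\}$, the bipartite cross section $E_I$ is the minimum of $J(\chi)$ over $\chi:W\to\{0,1\}$ with $\chi=1$ near $A_i$ for $i\in I$ and $\chi=0$ near the other regions.

The minimality of $\cO$ implies that
\begin{equation}\label{eq:RT}
\int_\cO|\phi|\le J(\phi)
\end{equation}
for every compactly supported real $\phi$. For an indicator function this says that pushing $\cO$ across a bounded region cannot lower its area. The general case follows by integrating over the level sets of $|\phi|$.

Homology will have coefficients in $\K=\R$, $\Z$ or $\Z_2$, with $|1|=1$ in $\Z_2$. The area of a cycle is counted with the absolute value of its multiplicity, and $\|\sigma\|_\K$ denotes the least area in the class $\sigma$.

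\subsection{The bit thread program}

On a wedge with a cutoff, the program of \cite{HH} is
\begin{equation}\label{eq:threads}
\Phi=\max_{v_i,\alpha}\Big[\sum_i\int_{A_i}\hat n\cdot v_i+\int_\cO\alpha\Big],\qquad
\nabla\cdot v_i=0,\quad |v_i|\le1,\quad \hat n\cdot v_i|_\cO=\alpha,
\end{equation}
where $\hat n$ is the outward normal and $|v_i|$ is the Riemannian norm. Let $u:W\to\R^n$ equal $e_i$ near $A_i$. Integration by parts rewrites the objective as $\sum_i\int_Wv_i\cdot\nabla u_i+\int_\cO\alpha\,(1-\sum_iu_i)$. Since $|\alpha|\le1$,
\begin{equation}\label{eq:weak}
\Phi\le J(u)+\int_\cO\Big|1-\sum_iu_i\Big| .
\end{equation}
This is the only property of threads that we need.

\subsection{Wedges in pure AdS$_3$}

Let the $A_i$ be $n\ge3$ intervals in cyclic order on the boundary of the hyperbolic plane of curvature $-1$. Let $O_j$ be the geodesic spanning the gap between $A_j$ and $A_{j+1}$, with $j\in\Z_n$, and let $d_{jk}$ be the distance between $O_j$ and $O_k$. We call the convex region bounded by the $O_j$ a \emph{vacuum wedge} if $\bigcup_jO_j$ is the RT surface of $\cA$. The next lemma will guarantee this in our examples. Put $b_0=\arccosh31$.

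\begin{lemma}\label{lem:wedge}
If $d_{jk}\ge b_0$ for all $j\ne k$, then $\bigcup_jO_j$ is the unique RT surface of $\cA$.
\end{lemma}

\begin{proof}
Use the upper half plane with $\infty$ inside $\cA$. Two semicircles of diameters $w,w'$ separated by a gap $x$ obey $\cosh d=1+2x(x+w+w')/(ww')$. The hypothesis therefore gives $x\ge3\min(w,w')$ for every pair.

A competitor is another set of disjoint geodesics with the same endpoints. Where it differs from $\bigcup_jO_j$, the two form ideal polygons with alternating sides. Let the $O_j$ in one polygon have diameters $w_1,\dots,w_k$ from left to right, gaps $x_1,\dots,x_{k-1}$ and total span $y$. The competitor's sides exceed them in length by $2\log F$, where $F=y\prod x_a/\prod w_a$.

Delete the smallest of these semicircles, of diameter $w$. If it lies between gaps $x,x'\ge3w$, the factor $xx'/w$ is replaced by the smaller number $x+w+x'$. If it lies at an end, a factor $x/w\ge3$ is removed and $y$ decreases. So $F$ strictly decreases at each deletion, and it equals $1$ when $k=1$. Hence $F>1$ for $k\ge2$.
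\end{proof}

Represent reflection in $O_j$ by a real traceless $2\times2$ matrix $R_j$ of determinant $-1$. Given a cyclic word $j_1\dots j_k$ with no two neighbors equal, consider the shortest closed broken geodesic with successive vertices on $O_{j_1},\dots,O_{j_k}$. It exists because the $O_j$ share no endpoints, and varying a vertex shows that it obeys the law of reflection. It therefore unfolds to a complete geodesic, which $R_{j_1}\cdots R_{j_k}$ shifts along itself by the length $\ell$ of the loop. This product is conjugate to $\pm\mathrm{diag}(e^{\ell/2},(-1)^ke^{-\ell/2})$, which gives the standard relation
\begin{equation}\label{eq:trace}
|\tr R_{j_1}\cdots R_{j_k}|=\begin{cases}2\cosh(\ell/2),&k\text{ even},\\ 2\sinh(\ell/2),&k\text{ odd}.\end{cases}
\end{equation}

For $S\subset\Z_n$ with $|S|\ge2$, let $T_S$ be this length for the word that lists $S$ in cyclic order. It is the least perimeter of a convex polygon with one vertex on each $O_j$, $j\in S$. In particular $T_{\{j,k\}}=2d_{jk}$. A family $\cH$ of such sets is \emph{connected} if every splitting of $\Z_n$ into two nonempty parts divides some member of $\cH$.

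\begin{lemma}\label{lem:phases}
On a vacuum wedge,
\begin{equation}\label{eq:phases}
\area(\Sigma)=\min_{\cH\ \mathrm{connected}}\ \sum_{S\in\cH}T_S .
\end{equation}
\end{lemma}

\begin{proof}
Take any competitor in \eqref{eq:def} and discard the closed components of its $n$ curves. Each point where $\beta$ changes is an endpoint of exactly two of the curves, so their arcs join into closed loops. To each loop assign the set $S$ of those $j$ for which it has such a point on $O_j$, and discard singletons. The $i$th curve has an odd number of endpoints on $O_{i-1}$ and on $O_i$, and an even number on every other $O_j$. Some chain of its arcs therefore links $O_{i-1}$ to $O_i$, so the sets form a connected family. A loop is at least as long as the perimeter of the convex hull of any set of points on it. Choosing one point on each $O_j$, $j\in S$, bounds its length below by $T_S$.

Conversely, draw the polygons of a connected family. Perturb them so that their vertices are distinct, their crossings are transverse, and two-sided polygons become thin lenses. Call a component of the complement even or odd according to the number of polygons containing it. Every wall separates an even component from an odd one, and away from the vertices only even components border $\cO$. By connectedness any two $A_i$ are separated by some polygon, so they lie in different even components. Put $u=e_i$ on the component of $A_i$, $u=e_1$ on the other even components, $u=0$ on the odd ones, and $\beta=u|_\cO$. The cost in \eqref{eq:def} is the total perimeter.
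\end{proof}

The \emph{polygon phase} is the one in which $\cH=\{\Z_n\}$ attains the minimum. The other phases are \emph{degenerate}.

\section{Branched gluing and the cross section in any dimension}\label{sec:book}

\subsection{Constructing the booklet $\cB$}

In this section $W$ is arbitrary. Take copies $W^{(1)},\dots,W^{(n)}$, the \emph{pages}, and identify all $n$ copies of $\cO$. Call the result $\cB$. Consider the closed surface made of $\cO$ together with $A_1$ on the first page, $A_2$ on the second, and so on. Pushing it away from the conformal boundary gives the compact cycles
\begin{equation}
z(u)=\cO+\sum_iA_i^{(i)}-\partial\Big(\sum_iu_iW^{(i)}\Big),\qquad u:W\to\K^n,\quad u=e_i\text{ near }A_i .
\end{equation}
A top-dimensional chain on $\cB$ is one function on each page. The cycles $z(u)$ therefore make up exactly one homology class, which we call $\sigma_\cB$. Its definition involves neither the metric nor a partition of $\cO$.

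The cycle $z(u)$ consists of the walls of $u_i$ on page $i$, together with $\cO$ taken with multiplicity $1-\sum_iu_i$. Thus
\begin{equation}\label{eq:zarea}
\area z(u)=J(u)+\int_\cO\Big|1-\sum_iu_i\Big|,
\end{equation}
with the sum computed in $\K$. By \eqref{eq:weak}, $\Phi\le\|\sigma_\cB\|_\R$.

\subsection{Minimal surfaces on $\cB$}

The class $\sigma_\cB$ contains many cycles that do not come from partitions. With $\Z_2$ coefficients, a point of $\cO$ may be claimed by any odd number of regions at no cost. We now show that this freedom never lowers the area.

\begin{theorem}\label{thm:book}
For every wedge and every $n$,
\begin{equation}
\area(\Sigma)=\|\sigma_\cB\|_{\Z}=\|\sigma_\cB\|_{\Z_2}.
\end{equation}
\end{theorem}

\begin{proof}
For a competitor in \eqref{eq:def} we have $|1-\sum_iu_i|=|\sum_i(\beta_i-u_i)|\le|u-\beta|$. By \eqref{eq:zarea}, $\|\sigma_\cB\|_\Z\le\area(\Sigma)$. Reduction mod $2$ does not increase area, so $\|\sigma_\cB\|_{\Z_2}\le\|\sigma_\cB\|_\Z$.

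It remains to show that $\area(\Sigma)\le\|\sigma_\cB\|_{\Z_2}$. On $\{0,1\}^n$ define
\begin{equation}
\pi(x)=\begin{cases}0,&|x|\text{ even},\\ e_i\text{ with }i=\min\{j:x_j=1\},&|x|\text{ odd}.\end{cases}
\end{equation}
This map fixes every $e_i$, and it satisfies $|\pi(x)-\pi(y)|\le|x-y|$. Indeed the left side never exceeds $2$, and it equals $1$ when $|x-y|=1$, because $x$ and $y$ then have opposite parity.

Given a mod $2$ cycle $z(u)$, put $u'=\pi\circ u$. Then $u'=e_i$ near $A_i$ and $J(u')\le J(u)$. On $\cO$ put $\beta=u'$ where $|u|$ is odd, and $\beta=e_1$ where it is even. Then $|u'-\beta|$ is $0$ in the first case and $1$ in the second, which is the multiplicity of $\cO$ in $z(u)$. Hence $(u',\beta)$ is a competitor in \eqref{eq:def} of cost at most $\area z(u)$.
\end{proof}

\subsection{From the booklet to manifolds}

A \emph{pairwise gluing} $\cP$ consists of finitely many copies of $W$ and, for each component of $\cO$, a pairing of the copies. Paired copies are identified along that component, which becomes a \emph{seam}. The result is a manifold, and it is orientable if every seam joins a copy of $W$ to a conjugate copy $W^*$. Theorem \ref{thm:book} gives a test for minimality on such manifolds in any dimension.

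\begin{corollary}\label{cor:pair}
Suppose an optimal partition divides each component of $\cO$ among at most two regions. Then there is a pairwise gluing of $n$ copies ($n+1$ if $n$ is odd) on which the surfaces $\Sigma(A_i)$ join into a cycle of least area in its $\Z_2$ class.
\end{corollary}

\begin{proof}
Put $\Sigma(A_i)$ on copy $i$, and add a spare copy if $n$ is odd. Along a component divided between regions $i$ and $j$, glue copy $i$ to copy $j$. Complete all pairings arbitrarily. The surfaces end only where $\beta$ changes, and there their boundaries cancel in pairs. Map copy $i$ to page $i$ of $\cB$, and the spare copy to page $1$. This map is continuous, does not increase area, and sends our cycle into $\sigma_\cB$. By theorem \ref{thm:book}, every homologous cycle has area at least $\area(\Sigma)$.
\end{proof}

This gluing depends on the phase and need not be orientable.

\section{Smooth purifications in AdS$_3$}\label{sec:smooth}

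From now on $W$ is a vacuum wedge. A pairwise gluing is then a smooth hyperbolic surface, specified by fixed-point-free involutions $\tau_j$ of the set of copies: copy $c$ is glued to copy $\tau_jc$ along $O_j$. The AdS$_3$ geometries of \cite{Harper,CQZ,BC,BCR} are all of this type.

\subsection{Constructing the geometry $\cP_n$}

Let $S=\{s_1,\dots,s_k\}$ be listed in cyclic order, with indices mod $k$, and let $N\ge4$ be even and divisible by $k$. Take copies labeled by $c\in\Z_N$, with $W$ for even $c$ and $W^*$ for odd $c$. Glue $c$ to $c+1$ along $O_{s_c}$. The result is a convex hyperbolic annulus $\cN$, which we call a \emph{necklace}. Its unglued geodesics are its \emph{free sides}.

On copy $c$ draw the side of the minimal polygon that runs from $O_{s_{c-1}}$ to $O_{s_c}$. By the law of reflection these segments form a simple closed geodesic $\gamma$ of length $(N/k)T_S$. The segment on copy $c$ cuts off a \emph{cap}, containing $A_{s_{c-1}+1},\dots,A_{s_c}$. The half of $O_{s_c}$ that borders the cap on copy $c$ borders the complement of the cap on copy $c+1$. So $\gamma$ divides $\cN$ into two parts. The part $\cN_+$ consists of the caps of the odd copies and the complements of the caps of the even copies. The rest is $\cN_-$.

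Now take $S=\Z_n$, with $N=n$ for even $n$ and $N=2n$ for odd $n$. Define $\cP_n$ by
\begin{equation}\label{eq:dihedral}
\tau_jc=2j+1-c\pmod N .
\end{equation}
This is well defined because $N$ divides $2n$, and it always pairs an even copy with an odd one. For $c\equiv j\pmod n$ it gives $\tau_jc=c+1$, so $\cP_n$ is obtained by gluing up the free sides of the necklace.

Since $\tau_j\tau_{j-1}c=c+2$, all $N$ copies of $A_j$ join into a single circle. The surface retracts onto a graph with $N$ vertices and $nN/2$ edges. Hence $2-2g-n=N-nN/2$, and the genus is
\begin{equation}\label{eq:genus}
g=\tfrac14(n-2)(N-2).
\end{equation}
For $n=3$ and $n=4$ we recover the tori of \cite{Harper}.

\subsection{Minimal surfaces on $\cP_n$}

A competitor to $\gamma$ may leave the necklace through its free sides. The next lemma uses the minimality of $\cO$ to show that it gains nothing by doing so.

\begin{lemma}\label{lem:necklace}
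Let $\cP$ be an orientable pairwise gluing that contains a necklace $\cN$. Suppose each free side is glued either to a copy outside $\cN$ or to a free side on the opposite side of $\gamma$. Then $\gamma$ has least length in its real homology class.
\end{lemma}

\begin{proof}
A competitor has the form $\gamma+\partial\phi$, with $\phi$ a compactly supported piecewise constant function on $\cP$. Let $\theta$ be the indicator of $\cN_+$. With suitable orientations, the multiplicity of the competitor is the jump of $\theta+\phi$ inside $\cN$, and the jump of $\phi$ everywhere else.

Write $\phi=\phi_0+\phi_1$, where $\phi_0=0$ outside $\cN$ and
\begin{equation}
\theta+\phi_0=\min\{1,\max\{0,\theta+\phi\}\}\quad\text{on }\cN .
\end{equation}
Both parts have compact support. On $\cN$, both $\theta+\phi_0$ and $\phi_1$ are nondecreasing functions of $\theta+\phi$, so the sizes of their jumps add. Apply \eqref{eq:RT} to $\phi_1$ on every copy of the wedge. This gives
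\begin{align}
\area(\gamma+\partial\phi)&\ge J_\cN(\theta+\phi_0)+\int\big(|\phi-\phi'|+|\phi_1|+|\phi_1'|\big)\nonumber\\
&\ge J_\cN(\theta+\phi_0)+\int|\phi_0-\phi_0'| .\label{eq:clamp}
\end{align}
Here $J_\cN$ counts the walls in the interior of the annulus. The integrals run over the seams that contain a free side, and a prime denotes the value on the other side of the seam.

Now $\phi_0\le0$ on $\cN_+$, $\phi_0\ge0$ on $\cN_-$, and $\phi_0=0$ elsewhere. The hypothesis therefore gives $|\phi_0-\phi_0'|=|\phi_0|+|\phi_0'|$ on these seams. So the last line of \eqref{eq:clamp} is the length of the cycle $\gamma+\partial\phi_0$ in the \emph{unglued} annulus $\cN$, including its parts along the free sides. Nearest-point projection retracts this hyperbolic annulus onto $\gamma$ without increasing lengths. It maps the cycle to $\gamma$ with multiplicity one, so the cycle is at least as long as $\gamma$.
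\end{proof}

\begin{theorem}\label{thm:smooth}
For every $n\ge3$, $\cP_n$ is a connected orientable surface of genus \eqref{eq:genus} with one boundary for each region. The curve $\gamma$ is nonseparating, and on every vacuum wedge
\begin{equation}
\|[\gamma]\|_\R=\|[\gamma]\|_\Z=\frac Nn\,T_{\Z_n}.
\end{equation}
This equals $(N/n)\area(\Sigma)$ if and only if the wedge is in the polygon phase.
\end{theorem}

\begin{proof}
When $S=\Z_n$, no cap contains a free side. The free sides of even copies therefore lie in $\cN_+$, and those of odd copies lie in $\cN_-$. Since \eqref{eq:dihedral} pairs even with odd, every remaining seam joins $\cN_+$ to $\cN_-$. So $\gamma$ does not separate, and lemma \ref{lem:necklace} applies.
\end{proof}

The proof of minimality used only the pairing of even copies with odd ones. It applies equally to every other completion of the necklace with that property.

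\subsection{The degenerate phases}

By adding copies we can make each polygon in \eqref{eq:phases} into an RT surface.

\begin{theorem}\label{thm:list}
For each $S\subset\Z_n$ with $|S|\ge2$ there is an orientable pairwise gluing $\cP_S$ of $4|S|+4$ copies, and a union $X_S$ of its boundary circles, such that $\area m(X_S)=2T_S$ on every vacuum wedge. Consequently, on the disjoint union of the $\cP_S$ and in every phase,
\begin{equation}\label{eq:list}
2\area(\Sigma)=\min_{\cH\ \mathrm{connected}}\area m\Big(\bigcup_{S\in\cH}X_S\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $k=|S|$ and take the necklace with $N=2k$. We count the free copies of $O_j$ in $\cN_+$. If $j\in S$, then $O_j$ is already glued on two even and two odd copies, and lies outside the cap on the others. So $\cN_+$ contains $k-2$ of them on even copies and none on odd copies. If $j\notin S$, then $O_j$ lies in the cap on exactly two copies. If $t$ of these two are odd, $\cN_+$ contains $k-2+t$ of them on even copies and $t$ on odd copies. In both cases the counts are $k-2+t$ and $t$, with $0\le t\le2$.

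Add $k$ new odd copies and two new even copies. For each $j$, glue these free sides to distinct new copies of the opposite parity. This leaves $2-t$ new copies of each parity, which we glue to each other along $O_j$. Close off $\cN_-$ in the same way, with the parities exchanged and another $k+2$ new copies.

Now $\gamma$ separates $\cP_S$, so it is homologous to the union $X_S$ of the boundary circles on one side. By lemma \ref{lem:necklace} it is their RT surface. Equation \eqref{eq:list} follows from lemma \ref{lem:phases}.
\end{proof}

\subsection{No single class covers all phases}

One might hope that a better gluing would perform the minimization in \eqref{eq:list} automatically, as the booklet does. We show that none can.

A pairwise gluing is homotopy equivalent to the graph with a vertex for each copy and an edge for each seam. A class $\sigma\in H_1(\cP;\K)$ is therefore the same as a set of numbers $f_j(c)\in\K$ with
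\begin{equation}\label{eq:flux}
\sum_jf_j(c)=0,\qquad f_j(\tau_jc)=-f_j(c).
\end{equation}
Here $f_j(c)$ is the net multiplicity with which a representative leaves copy $c$ through $O_j$. These data do not depend on the intervals, so $\|\sigma\|$ is a function on the space of vacuum wedges.

\begin{theorem}\label{thm:nogo}
Let $n\ge3$. Let $\cP$ be any pairwise gluing, not necessarily connected or orientable, and let $\sigma\in H_1(\cP;\K)$ with $\K=\R$, $\Z$ or $\Z_2$. Then either
\begin{enumerate}
\item[(i)] $\|\sigma\|/\area(\Sigma)$ is unbounded on vacuum wedges, or
\item[(ii)] there are constants $\lambda_I\ge0$ such that $\|\sigma\|=\sum_I\lambda_IE_I$ on all vacuum wedges.
\end{enumerate}
In neither case is $\|\sigma\|$ a fixed positive multiple of $\area(\Sigma)$.
\end{theorem}

\begin{proof}
Assume that the ratio in (i) is bounded.

\emph{Step 1: adjacent copies carry opposite data.} Fix $k\in\Z_n$. In the upper half plane let $O_k$ be the imaginary axis, and let $O_{k+a}$ be the semicircle over $[15\Lambda^a,16\Lambda^a]$ for $a=1,\dots,n-1$. Each semicircle is at distance $b_0$ from $O_k$. The least distance $D$ between two of the semicircles tends to infinity with $\Lambda$. By lemma \ref{lem:wedge} these are vacuum wedges for large $\Lambda$. The family of pairs $\{k,j\}$ gives $\area(\Sigma)\le2(n-1)b_0$, so $\|\sigma\|$ stays bounded.

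Take $j\ne k$ and a copy $c$, and consider the copies $c$ and $\tau_kc$ glued along $O_k$ only. For $0<t<D$, the region within distance $t$ of their two sides $O_j$ meets none of their other sides. Every representative of $\sigma$ therefore crosses the level set at distance $t$ with net multiplicity $f_j(c)+f_j(\tau_kc)$. Integrating over $t$,
\begin{equation}
\|\sigma\|\ge D\,|f_j(c)+f_j(\tau_kc)| .
\end{equation}
Letting $\Lambda\to\infty$ forces this sum to vanish. Together with \eqref{eq:flux}, this shows that the vectors $f(c)=(f_j(c))_j$ obey
\begin{equation}\label{eq:opposite}
f(\tau_kc)=-f(c)\quad\text{for all $k$ and $c$}.
\end{equation}

\emph{Step 2: the copies decouple.} Now take any vacuum wedge. Let $\nu(f)$ be the least length of a chain in $W$ whose boundary lies on $\cO$ and has total $f_j$ on $O_j$. Restricting a representative to each copy gives $\|\sigma\|\ge\sum_c\nu(f(c))$. Conversely, choose nearly minimal chains $y(f)$ with $y(-f)=-y(f)$, and put $y(f(c))$ on copy $c$. By \eqref{eq:opposite} their endpoints cancel across every seam, so they form a cycle in $\sigma$. Hence $\|\sigma\|=\sum_c\nu(f(c))$.

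Write $f_j=x_j-x_{j+1}$. Since $W$ is a disc, the chains competing for $\nu(f)$ are the walls of functions $\psi:W\to\K$ with $\psi=x_i$ near $A_i$. For $\K=\Z_2$ this says that $\nu(f)=E_{\{i:x_i=1\}}$. For $\K=\R$ or $\Z$,
\begin{equation}
\nu(f)=\int dt\;E_{\{i\,:\,x_i>t\}} .
\end{equation}
The lower bound follows by decomposing $\psi$ into level sets, and the upper bound by superposing minimal cuts. This proves (ii).

\emph{Step 3: $\Sigma$ is not such a combination.} Place the $O_j$ symmetrically around a point, each at a large distance $h$ from it. Then
\begin{equation}
\cosh\frac{d_{jk}}2=\cosh h\,\Big|\sin\frac{\pi(j-k)}n\Big| ,
\end{equation}
so lemma \ref{lem:wedge} applies. Let $b=d_{j,j+1}$. As $h\to\infty$ we have $b\to\infty$, and $d_{jk}-b$ tends to a positive constant if $j$ and $k$ are not neighbors.

Let $\partial I$ be the set of $j$ such that exactly one of $j,j+1$ lies in $I$. The cuts competing for $E_I$ are the sets of arcs with an odd number of ends on $O_j$ precisely for $j\in\partial I$. For large $h$ the shortest uses the fewest arcs, so it pairs up $\partial I$ by common perpendiculars. Thus $E_I-\frac12|\partial I|\,b$ either vanishes for all large $h$ or has a positive limit. It follows that
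\begin{equation}\label{eq:asym}
\sum_I\lambda_IE_I=Cb+\epsilon(h),
\end{equation}
where $C$ is a constant and $\epsilon$ either vanishes for all large $h$ or has a finite positive limit.

The polygon through the points of the $O_j$ nearest the center has sides $\ell$ with $\sinh(\ell/2)=\sinh h\,\sin(\pi/n)$. So $\area(\Sigma)\le n\ell$, and $\ell-b\to0$. On the other hand $T_S\ge|S|\,b$, and a connected family other than $\{\Z_n\}$ has $\sum|S|>n$. Also $T_{\Z_n}>nb$, because the common perpendiculars from $O_j$ to its two neighbors have different feet (for $n=3$ this was noted in \cite{BFN}). Therefore $\area(\Sigma)-nb$ is strictly positive and tends to zero. No positive multiple of $\area(\Sigma)$ has the form \eqref{eq:asym}.
\end{proof}

Step 3 used only symmetric wedges. So any class that reproduces $\Sigma$ on those must exceed it by an arbitrarily large factor elsewhere.

\subsection{Bit thread configurations}

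The flows of \cite{Harper} are assembled from a solution of \eqref{eq:threads} that saturates every $\Sigma(A_i)$. Such a solution need not exist.

\begin{theorem}\label{thm:gap}
There is a nonempty open set of vacuum wedges with $n=4$, all in the polygon phase, on which
\begin{equation}
\Phi\le\|\sigma_\cB\|_\R<\area(\Sigma).
\end{equation}
\end{theorem}

\begin{proof}
Write $Q=T_{\{1,2,3,4\}}$, $T=T_{\{1,2,3\}}$ and $T'=T_{\{1,2,4\}}$.

\emph{Step 1: a half-integer cycle.} Each page is a disc, so a real cycle lies in $\sigma_\cB$ exactly when on page $i$ it carries one net unit from $O_{i-1}$ to $O_i$. Take the shortest loops with the following itineraries, where the label on an arrow is its page:
\begin{equation}
O_1\xrightarrow{2}O_2\xrightarrow{3}O_3\xrightarrow{1}O_1\xrightarrow{2}O_2\xrightarrow{3}O_3\xrightarrow{4}O_4\xrightarrow{1}O_1,
\qquad O_3\xrightarrow{4}O_4\xrightarrow{1}O_3 .
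\end{equation}
Together they carry two net units from $O_{i-1}$ to $O_i$ on each page $i$. If $L$ is the length of the first loop, then
\begin{equation}
\|\sigma_\cB\|_\R\le\tfrac12L+d_{34}.
\end{equation}
The matrix $M=R_1R_2R_3$ has determinant $-1$, so $M^2=(\tr M)M+1$. Since $\tr R_4=0$, it follows that $\tr(M^2R_4)=\tr M\,\tr(MR_4)$. By \eqref{eq:trace},
\begin{equation}
\sinh\frac L2=2\sinh\frac T2\cosh\frac Q2=\sinh\frac{Q+T}2-\sinh\frac{Q-T}2 .
\end{equation}
Thus $L<Q+T$ whenever $Q>T$. At a phase transition where
\begin{equation}\label{eq:tie}
\area(\Sigma)=Q=T+2d_{34},
\end{equation}
we conclude that $\frac12L+d_{34}<\area(\Sigma)$.

\emph{Step 2: the transition occurs.} Let $O_2,O_3,O_1$ be unit semicircles centered at $-\Lambda,0,\Lambda$. Let $O_4$ have radius $\rho\in[e^{-2b_0},1]$ and center $\sqrt{1+62\rho+\rho^2}$. Then $d_{34}=b_0$, and lemma \ref{lem:wedge} applies for large $\Lambda$.

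For semicircles of radii $\rho,\rho'$ whose centers are a large distance $x$ apart, both their distance and the distance between their tops equal $\log(x^2/\rho\rho')+o(1)$. Hence, uniformly in $\rho$ as $\Lambda\to\infty$,
\begin{equation}
T=\log(4\Lambda^6)+o(1),\qquad T'=T-2\log\rho+o(1).
\end{equation}
A side joining two of the three groups $\{1\}$, $\{2\}$, $\{3,4\}$ has length at least $2\log\Lambda-o(1)$. A connected family in which no member meets all three groups has at least four such sides, so it is not minimal. A connected family containing $\{1,2,3\}$ or $\{1,2,4\}$ needs a further member, of length at least $2b_0$. Lemma \ref{lem:phases} therefore gives
\begin{equation}
\area(\Sigma)=\min\{Q,Q'\},\qquad Q'=\min\{T,T'\}+2b_0 .
\end{equation}
At $\rho=1$, the quadrilateral through the four tops gives $Q\le T+\arccosh33+o(1)<Q'$. At $\rho=e^{-2b_0}$ we have $Q\ge T'=T+4b_0+o(1)>Q'$.

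Fix a large $\Lambda$, and let $\rho_*$ be the largest $\rho$ with $Q=Q'$. There \eqref{eq:tie} holds, after the mirror relabeling $O_1\leftrightarrow O_2$, $O_3\leftrightarrow O_4$ if $T'<T$. The strict inequality of step 1 and the uniqueness of the RT surface both persist under small changes of the intervals. For $\rho$ slightly above $\rho_*$ the quadrilateral is the unique minimizer in \eqref{eq:phases}. A small neighborhood of such a wedge is the required set.
\end{proof}

On these wedges $\gamma$ is still minimal on the torus $\cP_4$, with length $\area(\Sigma)$, by theorem \ref{thm:smooth}. However, no flow assembled from a solution of \eqref{eq:threads} saturates it.

\section{Discussion}\label{sec:discuss}

\paragraph{Reflected entropy}
The RT area of a union of boundaries of a pairwise gluing is the least area in a fixed class. By theorem \ref{thm:nogo}, no multipartite reflected entropy of this kind equals a fixed multiple of $\area(\Sigma)$, even in the vacuum. Equation \eqref{eq:list} is a replacement that holds in every phase. The theorem does not cover differences of entropies, or gluings along surfaces other than $\cO$. Nor does it concern the reflected multi-entropy \cite{YLZ}, whose proposed dual has junctions in the bulk.

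\paragraph{Boundary states}
Our results are statements about classical static geometry. We have not derived the CFT states dual to the glued geometries, and we have not treated time dependence. The booklet is not a manifold for $n\ge3$. Booklet wormholes have been proposed as duals of GHZ states \cite{JL}, and an RT prescription for branched geometries is given in \cite{LZ}. That prescription requires the homology regions on all pages to agree at the junction, whereas the minimal cycles in $\sigma_\cB$ divide the junction among the pages. Finding a boundary quantity that imposes the second condition is an open problem.

\paragraph{Topology and bit threads}
The relation $\area(\Sigma)=\min_{m\in\sigma}\area(m)$ put forward in \cite{Harper} holds without exception on the booklet, with $\Z$ or $\Z_2$ coefficients. With real coefficients it can fail, and the thread program is bounded by the real minimum. We have not determined the largest possible ratio $\area(\Sigma)/\Phi$ on vacuum wedges, or whether the two always agree for three intervals.

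\end{document}
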